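\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\cone}{\mathrm{cone}}
\newcommand{\ncrit}{n_{\mathrm{crit}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Sample Size for the Sufficiently Scattered Condition\\
in Random Nonnegative Matrix Factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

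\begin{abstract}
The sufficiently scattered condition is the standard hypothesis for identifiability in nonnegative matrix factorization.
Simulations have long indicated that sparse random factors satisfy it, and we determine how many samples this takes.
Let an $r\times n$ matrix have independent entries that are nonzero with probability $\theta$ and whose nonzero values are exponential, or follow a more general sub-exponential law.
Put $\ncrit=\max\{2r/(1-\theta),(\log r)/\theta\}$.
At every density, with probability tending to one, the condition fails for $n\le(1-\varepsilon)\ncrit$ and holds for $n\ge C\ncrit$, where $C$ does not depend on $\theta$.
When $\theta\to0$ or $\theta\to1$, it already holds for $n\ge(1+\varepsilon)\ncrit$, so the cutoff is sharp.
In particular, columns with an average of $k=o(r)$ nonzero entries have the cutoff $r\max\{2,(\log r)/k\}$.
The same necessary and sufficient sample sizes apply to identifiability by volume minimization.
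At low densities, the expanded condition used in the noisy theory has the same cutoff.
\end{abstract}

\noindent\textbf{Keywords:} nonnegative matrix factorization; identifiability; random cones\\
\noindent\textbf{MSC 2020:} 15A23, 60D05, 62H25

\section{Introduction}
\subsection{Overview}
In a linear mixing model, each of $n$ observations is a nonnegative combination of $r$ unknown basis vectors.
The data matrix then factors as $X=WH$, where $H\in\R_+^{r\times n}$ holds the mixing weights.
The factors can be interpreted only if they are determined by $X$.
The usual guarantee is the sufficiently scattered condition (SSC), which asks the columns of $H$ to generate a cone containing the circular cone inscribed in the nonnegative orthant.
It underlies identifiability results in hyperspectral unmixing, topic modeling, and crowdsourcing; see \citet{FuEtAl2019} and \citet{Gillis2020}.

Checking the SSC requires maximizing a convex function over a polytope, so the condition is usually assumed.
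Its customary justification is that sparse random matrices appear to satisfy it.
This raises the question of how large $n$ must be, in terms of the rank and the density of $H$.
We answer the question up to a constant factor at all densities, and with the exact constant at low and high densities.

\subsection{Related work and our contributions}
\citet{DonohoStodden2003} studied uniqueness of nonnegative factorizations through cone containment and separability.
\citet{HuangEtAl2014} introduced the SSC, proved uniqueness when both factors satisfy it, and showed that it requires at least $r-1$ zeros in each row of $H$.
\citet{FuEtAl2015} and \citet{LinEtAl2015} proved that a scattering condition on $H$ alone makes the minimum-volume factorization unique.
\citet{BarbarinoEtAl2025} established stability of that factorization under noise, assuming an expanded form of the SSC.

For sparse random matrices, the evidence has been numerical.
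\citet{FuEtAl2018} tested the condition with a heuristic, and \citet[Chapter~4]{Gillis2020} tested a necessary condition by linear programming.
\citet{GillisLuce2024} used global optimization at ranks up to $20$ and observed a phase transition in the number of nonzero entries per column.
On the theoretical side, \citet{IbrahimEtAl2019} treated an approximate version of the SSC for points drawn uniformly from the simplex, with a sample size exponential in $r$.
\citet{HuHuang2023} obtained a polynomial sample size for a related condition in dictionary learning, where the coefficients are signed and symmetric.
We know of no earlier result that determines the order of the sample size for the SSC itself.

The problem is related to absorption probabilities of random convex hulls.
\citet{Wendel1962} showed that, for symmetric laws in general position, the hull of a sample in dimension $D$ begins to contain the origin at $2D$ points.
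\citet{WagnerWelzl2001} proved that no absolutely continuous law does better.
\citet{Tikhomirov2023} extended the formula of Wendel to possibly discrete symmetric coordinates, and \citet{HayakawaEtAl2023} gave bounds in terms of halfspace depth.
These results concern a single point.
The SSC requires a random cone, with sparse and asymmetric generators, to contain a whole body that touches its boundary.

Theorems~\ref{thm:lower} and~\ref{thm:order} show that the required sample size has order
\[
 \ncrit=\max\Bigl\{\frac{2r}{1-\theta},\ \frac{\log r}{\theta}\Bigr\},
\]
uniformly in the density $\theta$.
Theorem~\ref{thm:sharp} shows that $\ncrit$ is the exact first-order cutoff when $\theta$ tends to zero or one.
Theorem~\ref{thm:expanded} treats the expanded condition, and Corollary~\ref{cor:minvol} transfers both directions to volume minimization.
We do not determine the leading constant when $\theta$ stays bounded away from zero and one.

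The lower bound rests on the inequality of \citet{WagnerWelzl2001}.
The upper bounds come from a one-sided $\ell_1$ inequality, Lemma~\ref{lem:onesided}, whose proof combines several known techniques.
Very sparse vectors are treated by the expander argument of \citet{BerindeEtAl2008}.
The other vectors are divided into compressible and incompressible ones, as in \citet{LitvakEtAl2005} and \citet{RudelsonVershynin2008}.
The constant $2$ comes from Gaussian rotation invariance and the kinematic bound of \citet{AmelunxenEtAl2014}.
We carry it over to sparse matrices by the Lindeberg method, in the form used by \citet{Chatterjee2006} and \citet{KoradaMontanari2011}; see also \citet{OymakTropp2018}.

\subsection{Notation}
The coordinate vectors are $e_i$, the all-ones vector is $\one$, and $[r]=\{1,\ldots,r\}$.
Inequalities between vectors or matrices are entrywise.
We put $t_+=\max\{t,0\}$ and $t_-=\max\{-t,0\}$.
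For $S\subseteq[r]$, the vector $w_S$ agrees with $w$ on $S$ and vanishes elsewhere.
The cone generated by the columns of $H$ and its dual are
\[
 \cone(H)=\{H\lambda:\lambda\ge0\},\qquad
 \cone^*(H)=\{w:H^\T w\ge0\}.
\]
By the Farkas lemma, $x\in\cone(H)$ if and only if $\ip wx\ge0$ for all $w\in\cone^*(H)$.
Limits are taken as $r\to\infty$.
Unnumbered positive constants $c$ and $C$ may take different values at different places.
They never depend on $r$, $n$, or $\theta$.

\section{Model and the sufficiently scattered condition}
\subsection{Random mixing weights}
Fix a positive random variable $\xi$ that has a density, has support $[0,\infty)$, and satisfies
\begin{equation}
 \E\xi=1,\qquad \E e^{\xi/\kappa}\le2
 \label{eq:law}
\end{equation}
for some $\kappa>0$.
Exponential, gamma, and half-normal laws qualify after scaling.
Let $n=n_r$ and $\theta=\theta_r\in(0,1)$, and define $H\in\R_+^{r\times n}$ by
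\begin{equation}
 H_{ij}=B_{ij}\xi_{ij},\qquad i\in[r],\ j\in[n].
 \label{eq:model}
\end{equation}
Here the $B_{ij}$ are Bernoulli variables with mean $\theta$, the $\xi_{ij}$ are copies of $\xi$, and all these variables are independent.
The columns of $H$ are $h_1,\ldots,h_n$, and $h$ denotes a generic column.

Following \citet{HuangEtAl2014}, we call $H$ sufficiently scattered if
\[
 \mathcal C=\{x:\one^\T x\ge\sqrt{r-1}\,\|x\|_2\}\subseteq\cone(H)
\]
and the only unit vectors $w\in\cone^*(H)$ with $\one^\T w=1$ are $e_1,\ldots,e_r$.
The dual of $\mathcal C$ is $\{w:\one^\T w\ge\|w\|_2\}$.
The SSC is therefore the implication
\begin{equation}
 H^\T w\ge0,\quad \|w\|_2=1,\quad \one^\T w\le1
 \quad\Longrightarrow\quad w\in\{e_1,\ldots,e_r\}.
 \label{eq:ssc}
\end{equation}

\begin{remark}[Column normalization]
Rescaling the columns does not change $\cone(H)$.
For exponential $\xi$, a nonzero column divided by its sum is uniform on a random face of the probability simplex.
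For gamma $\xi$, it has a symmetric Dirichlet law on that face.
\end{remark}

\subsection{Relation to volume minimization}
Let $\overline H$ consist of the nonzero columns of $H$, each divided by its sum.
Let $W$ be any matrix with $r$ linearly independent columns, and put $X=W\overline H$.
The minimum-volume problem is
\begin{equation}
 \text{minimize }\det(W'^{\T}W')\quad\text{subject to}\quad
 X=W'H',\quad H'\ge0,\quad \one^\T H'=\one^\T,
 \label{eq:minvol}
\end{equation}
where $W'$ has $r$ columns.
We call the factorization identifiable if the minimizers of \eqref{eq:minvol} are exactly $(W,\overline H)$ and its relabelings.
Consider also the condition
\begin{equation}
 \one-e_i\in\cone(H)\qquad\text{for every }i\in[r],
 \label{eq:nc}
\end{equation}
which \citet{Gillis2020} and \citet{GillisLuce2024} use as a necessary condition for the SSC.

\begin{proposition}[Identifiability lies between two cone conditions]
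\label{prop:chain}
Let $r\ge2$.
The SSC implies identifiability, and identifiability implies \eqref{eq:nc}.
\end{proposition}

The first implication is due to \citet{FuEtAl2015} and \citet{LinEtAl2015}.
The second is the first-order optimality condition for \eqref{eq:minvol}.
Both short proofs are included in Subsection~\ref{sec:necessary}.

\section{Main results for all densities}
Constants may depend on the law of $\xi$ and, where it appears, on $\varepsilon$.
Recall that
\[
 \ncrit=\max\{2r/(1-\theta),\ (\log r)/\theta\}.
\]

\begin{theorem}[Necessary sample size]
\label{thm:lower}
Fix $\varepsilon\in(0,1)$.
If $n\le(1-\varepsilon)\ncrit$ for all large $r$, then \eqref{eq:nc} fails with probability tending to one.
Consequently, so do identifiability and the SSC.
\end{theorem}

The next theorem describes the central part of $\cone(H)$.
It is the main input at densities bounded away from zero.

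\begin{theorem}[A neighborhood of the central ray]
\label{thm:center}
Fix $\varepsilon\in(0,1)$ and suppose that
\begin{equation}
 n\ge2(1+\varepsilon)r,\qquad n\theta\ge(1+\varepsilon)\log r.
 \label{eq:size}
\end{equation}
There is $c>0$ such that, with probability $1-O(r^{-2}+e^{-cn\theta})$,
\[
 \{\one+z:\|z\|_\infty\le c,\ \|z\|_2\le c/\sqrt\theta\}\subseteq\cone(H).
\]
\end{theorem}

\begin{theorem}[Sufficient sample size of optimal order]
\label{thm:order}
There are $c,C>0$, depending only on the law of $\xi$, such that, for every $\theta\in(0,1)$ and $n\ge C\ncrit$, the matrix $H$ satisfies the SSC with probability $1-O(r^{-c})$.
\end{theorem}

\begin{remark}[Interpretation of the two terms]
The term $(\log r)/\theta$ is the sample size at which every row acquires a nonzero entry.
The term $2r/(1-\theta)$ is the sample size at which a row has about $2r$ zeros.
A random matrix thus needs at least twice the $r-1$ zeros per row that the deterministic count requires.
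At every fixed density, $O(r)$ columns suffice, with no logarithmic factor.
\end{remark}

\section{A sharp cutoff at low and high densities}
\subsection{The cutoff and its consequences}

\begin{theorem}[Sharp cutoff for the SSC]
\label{thm:sharp}
For every $\varepsilon\in(0,1)$ there are $\theta_*,c>0$ with the following property.
If $\min\{\theta,1-\theta\}\le\theta_*$ and $n\ge(1+\varepsilon)\ncrit$, then $H$ satisfies the SSC with probability $1-O(r^{-c})$.
\end{theorem}

The stability theorem of \citet{BarbarinoEtAl2025} assumes that, for some $q>1$, $\cone(H)$ contains
\[
 \mathcal C(q)=\{x\ge0:\one^\T x\ge\sqrt{r-q^2}\,\|x\|_2\}.
\]
Here $\mathcal C(1)=\mathcal C$, and their error bounds deteriorate as $q\downarrow1$.

\begin{theorem}[The expanded condition]
\label{thm:expanded}
For every $\varepsilon\in(0,1)$ and $q\ge1$ there are $\theta_0,c>0$ with the following property.
If $\theta\le\theta_0$ and $n\ge(1+\varepsilon)\ncrit$, then, with probability $1-O(r^{-c})$, the matrix $H$ satisfies the SSC and $\mathcal C(q)\subseteq\cone(H)$.
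\end{theorem}

\begin{corollary}[Cutoff for volume minimization]
\label{cor:minvol}
Let $\mathcal S_r$ be any one of the following events: the SSC holds, the factorization is identifiable, or \eqref{eq:nc} holds.
If $\min\{\theta,1-\theta\}\to0$, then
\[
 \Prob(\mathcal S_r)\to
 \begin{cases}
 1,&\liminf n/\ncrit>1,\\
 0,&\limsup n/\ncrit<1.
 \end{cases}
\]
For arbitrary densities, the second conclusion is unchanged, and the first holds when $n\ge C\ncrit$.
\end{corollary}

\begin{remark}[Sparse columns]
Let $k=\theta r$ be the mean number of nonzero entries in a column.
If $k=o(r)$, then $\ncrit\sim r\max\{2,(\log r)/k\}$.
The cutoff is therefore $2r$ throughout the range $\frac12\log r\le k=o(r)$, whatever the law of $\xi$.
\end{remark}

\subsection{Comparison with numerical tests}
\citet{GillisLuce2024} found that matrices satisfying \eqref{eq:nc} but not the SSC occur mainly near the transition.
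Corollary~\ref{cor:minvol} gives an asymptotic counterpart of this observation.
At low and high densities, and outside the window $n=(1+o(1))\ncrit$, the $r$ linear programs in \eqref{eq:nc} decide the SSC correctly with probability tending to one.
Their experiments fix the number of nonzero entries in each column, whereas that number is binomial in \eqref{eq:model}.

At intermediate densities, our results place the transitions for the three events between $\ncrit$ and $C\ncrit$, but do not show that they coincide.
They also concern the minimizers of \eqref{eq:minvol}, and make no claim about the cost of computing them.

\section{Proofs}
\subsection{Proofs of the necessary conditions}
\label{sec:necessary}

\begin{proof}[Proof of Proposition~\ref{prop:chain}]
Every invertible $A$ with $AH\ge0$ and $\one^\T A=\one^\T$ gives a feasible pair $(WA^{-1},A\overline H)$, with objective value $\det(W^\T W)/(\det A)^2$.

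Under the SSC, $\cone(H)$ has nonempty interior.
Thus $\overline H$ and $X$ have rank $r$, and every feasible pair has the above form.
The rows $a_i$ of $A$ lie in $\cone^*(H)$.
The Hadamard inequality, \eqref{eq:ssc}, and the arithmetic--geometric mean inequality give
\[
 |\det A|\le\prod_i\|a_i\|_2\le\prod_i\one^\T a_i\le(\one^\T A\one/r)^r=1.
\]
Equality forces $\|a_i\|_2=\one^\T a_i=1$ for all $i$, and then $A$ is a permutation matrix by \eqref{eq:ssc}.

Now suppose that $(W,\overline H)$ is a minimizer.
Then $A=I$ is a local maximizer of $\log\det A$ under the linear constraints $AH\ge0$ and $\one^\T A=\one^\T$.
The Karush--Kuhn--Tucker conditions give $y\in\R^r$ and $\mu_1,\ldots,\mu_r\in\R_+^n$ with
\[
 e_i+H\mu_i=y,\qquad (\mu_i)_jH_{ij}=0\qquad(i\in[r],\ j\in[n]).
\]
The $i$th coordinate of the $i$th equation reads $y_i=1$.
Hence $y=\one$ and $\one-e_i=H\mu_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
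By passing to subsequences, we may assume that the same term attains the maximum in $\ncrit$ for all $r$.

If this term is $(\log r)/\theta$, then $\theta\le(\log r)/(2r)\to0$.
The rows vanish independently, each with probability
\[
 (1-\theta)^n\ge e^{-n\theta/(1-\theta)}\ge r^{-1+\varepsilon/2}
\]
for large $r$.
Some row therefore vanishes with probability tending to one, and then \eqref{eq:nc} fails.

Suppose instead that $n(1-\theta)\le2(1-\varepsilon)r$.
Put $Z=\{j:H_{1j}=0\}$ and $m=\lfloor(2-\varepsilon)r\rfloor$.
The Chebyshev inequality gives $\Prob(|Z|\le m)\to1$.
Condition on the first row.
Let $h_j'\in\R^{r-1}$ be $h_j$ without its first coordinate, and let $y_j$ be the orthogonal projection of $h_j'$ onto $\one^\perp\subset\R^{r-1}$.
The vectors $y_j$, $j\in Z$, are i.i.d.\ in a space of dimension $D=r-2$.

For $m$ i.i.d.\ points with an absolutely continuous law in $\R^D$, \citet[Corollary~3.7]{WagnerWelzl2001} show that the convex hull contains the origin with probability at most
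\[
 \Prob\{\mathrm{Bin}(m-1,1/2)\ge D\}.
\]
For an arbitrary law, the same bound applies to the event that the origin is an interior point.
Indeed, this event persists under small perturbations, so we may add Gaussian noise and let its variance tend to zero.
In our case the bound tends to zero.
With probability tending to one, there is therefore a nonzero $z\in\R^{r-1}$ with
\begin{equation}
 \one^\T z=0,\qquad \ip z{h_j'}\ge0\quad(j\in Z).
 \label{eq:separator}
\end{equation}

Almost surely, $\one\in\R^{r-1}$ is not in the span of $k\le r-2$ linearly independent vectors $h_j'$.
To see this, condition on all the $B_{ij}$.
If $k$ such columns are independent, their nonzero positions contain a matching with $k$ distinct rows.
Adjoin one more row and the column $\one$.
The resulting minor of order $k+1$ is a polynomial in the $\xi_{ij}$, in which the monomial of the matching has coefficient $\pm1$.
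It is nonzero almost surely because $\xi$ has a density.

If $\one-e_1\in\cone(H)$, only columns in $Z$ can have positive coefficients.
By the Carath\'eodory theorem and the preceding paragraph, $\one\in\R^{r-1}$ is then a strictly positive combination of $r-1$ independent vectors $h_j'$ with $j\in Z$.
By \eqref{eq:separator}, $z$ is orthogonal to all of them, which contradicts $z\ne0$.
The last assertion of the theorem follows from Proposition~\ref{prop:chain}.
\end{proof}

\subsection{Proofs of the sufficient conditions}
\subsubsection{Truncation and an interpolation norm}
\label{sec:truncation}
Assume \eqref{eq:size}.
The conclusions of Theorems~\ref{thm:center} and~\ref{thm:expanded} are preserved when columns are added or rescaled.
We may therefore discard columns with large entries.

Call a column good if all its entries are at most $\sqrt{n\theta}$.
A column is not good with probability at most
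\[
 2r\theta e^{-\sqrt{n\theta}/\kappa}\le n\theta e^{-\sqrt{n\theta}/\kappa}\to0.
\]
With probability $1-O(e^{-cn})$, there are at least $n'=\lceil n(1+\varepsilon/2)/(1+\varepsilon)\rceil$ good columns.
Given the set of good columns, the first $n'$ of them follow \eqref{eq:model} with a density $\theta'\le\theta$ satisfying $\theta'/\theta\to1$, and with $\xi$ conditioned to be at most $\sqrt{n\theta}$.
Divide by the mean of the conditioned variable, which tends to one.
Replace $\varepsilon$ by $\varepsilon/4$, enlarge $\kappa$, and drop the primes.

Through Subsection~\ref{sec:low}, we may thus assume that $r$ is large, that \eqref{eq:law} and \eqref{eq:size} hold, and that the law of $\xi$, which now varies with $r$, satisfies
\begin{equation}
 \xi\le2\sqrt d,\qquad \mathrm{Var}(\xi)\ge c,\qquad
 \lim_{t\downarrow0}\sup_r\Prob(\xi\le t)=0,\qquad\text{where }d=n\theta.
 \label{eq:truncated}
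\end{equation}
We call an event \emph{likely} if it fails with probability $O(r^{-2}+e^{-cd})$.
The constants in this probability bound may depend on fixed auxiliary parameters.

Write $\widetilde h_j=h_j-\theta\one$ and $\widetilde H=(\widetilde h_1,\ldots,\widetilde h_n)$.
The variance $\nu=\mathrm{Var}(H_{ij})$ and the higher moments satisfy
\begin{equation}
 c\theta\le\nu\le C\theta,\qquad \E|\widetilde H_{ij}|^k\le\theta\,C^kk!\quad(k\ge1).
 \label{eq:moments}
\end{equation}
Define two norms on $\R^r$ by
\[
 \|w\|_\theta=\min_{w=a+b}\{\theta\|a\|_1+\sqrt\theta\,\|b\|_2\},\qquad
 N(w)=\|w\|_\theta+\theta|\one^\T w|.
\]
The minimizing $a$ and $b$ may be taken to vanish wherever $w$ does, and $N(w)\le2\theta\|w\|_1$.
For $J\subseteq[n]$, put
\[
 L_J(w)=\frac1n\sum_{j\in J}|\ip w{h_j}|,\qquad
 L(w)=L_{[n]}(w),\qquad
 L^-(w)=\frac1n\sum_{j=1}^n\ip w{h_j}_-.
\]
For $x>0$, let $w^{(x)}$ be obtained from $w$ by setting its $\min\{\lfloor x/\theta\rfloor,r\}$ entries of largest absolute value to zero.
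Ties are broken by index.

\begin{lemma}[Heads and tails]
\label{lem:tails}
If $\|w\|_\theta\le1$, then $\|w^{(x)}\|_\infty\le\max\{x^{-1},x^{-1/2}\}$.
If also $x\le1$, then
\[
 \theta\|w-w^{(x)}\|_1\le1,\qquad \sqrt\theta\,\|w^{(x)}\|_2\le x^{-1/2}.
\]
\end{lemma}

\begin{proof}
Take a minimizing decomposition $w=a+b$, and put $k=\lfloor x/\theta\rfloor$, so that $\theta k\le x<\theta(k+1)$.
Any $s$ entries of $w$ have absolute values summing to at most $\|a\|_1+\sqrt s\,\|b\|_2$.
Taking $s=\min\{k,r\}$ gives the $\ell_1$ bound.
If $k\ge r$, the other two bounds are trivial.
Otherwise, taking $s=k+1$ gives the $\ell_\infty$ bound.
Among all ways of deleting $k$ entries of $w$, the vector $w^{(x)}$ has the least Euclidean norm.
Deleting the positions of the $k$ largest entries of $a$ shows that $\|w^{(x)}\|_2\le\|a\|_1/\sqrt{k+1}+\|b\|_2$.
\end{proof}

\subsubsection{Concentration bounds}

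\begin{lemma}[Row sums]
\label{lem:rows}
There is $c_0>0$ such that it is likely that, for all $i$,
\[
 c_0d\le\sum_jH_{ij}\le4\kappa d,\qquad \sum_jB_{ij}\le5d.
\]
\end{lemma}

\begin{proof}
Choose $\delta>0$ with $(1-2\delta)(1+\varepsilon)>1$.
By \eqref{eq:truncated}, there is a fixed $t$ with $\E e^{-t\xi}\le\delta$.
Then $\E\exp(-t\sum_jH_{ij})\le e^{-(1-\delta)d}$.
For $c_0=\delta/t$, the lower bound fails in some row with probability at most $re^{-(1-2\delta)d}\le e^{-cd}$.
Next, $\E\exp(\sum_jH_{ij}/\kappa)\le e^d$ and $\E\exp(\sum_jB_{ij})\le e^{2d}$.
Each upper bound therefore fails in a given row with probability at most $e^{-3d}\le r^{-3}$.
\end{proof}

\begin{lemma}[Small sets of columns]
\label{lem:small}
There is $C_1$ such that, for every fixed $\gamma\in(0,1]$, it is likely that
\[
 \frac1n\sum_{j\in J}|\ip b{\widetilde h_j}|\le C_1\gamma^{1/4}\sqrt\theta\,\|b\|_2
 \qquad\text{for all }b\in\R^r\text{ and }|J|\le\gamma n.
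\]
The constant $C_1$ does not depend on $\gamma$.
\end{lemma}

\begin{proof}
Fix $\sigma\in\{-1,0,1\}^n$ with at most $\gamma n$ nonzero entries.
Put $Z_i=(\widetilde H\sigma)_i$.
Let $Y_i=Z_i^2/d$ if $|Z_i|\le(4\kappa+1)d$, and let $Y_i=0$ otherwise.
The variables $Y_1,\ldots,Y_r$ are independent.
On the event of Lemma~\ref{lem:rows}, $\|\widetilde H\sigma\|_2^2=d\sum_iY_i$ for every $\sigma$.

By \eqref{eq:moments} and the Bernstein inequality, $\Prob(|Z_i|>t)\le2\exp\{-ct^2/(d+t)\}$.
Hence $\Prob(Y_i>y)\le2e^{-cy}$.
Also $\E Y_i\le C\gamma$.
For a small constant $s>0$, the Cauchy--Schwarz inequality gives
\[
 \E e^{sY_i}\le1+s\,\E[Y_ie^{sY_i}]
 \le1+s(\E Y_i)^{1/2}(\E[Y_ie^{2sY_i}])^{1/2}\le1+C\sqrt\gamma.
\]
Thus $\Prob(\sum_iY_i>yn)\le\exp(-syn+C\sqrt\gamma\,n)$.
There are at most $(2e/\gamma)^{\gamma n}\le e^{C\sqrt\gamma\,n}$ choices of $\sigma$.
Take $y$ to be a large constant multiple of $\sqrt\gamma$.
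A union bound shows that it is likely that $\|\widetilde H\sigma\|_2\le C_1\gamma^{1/4}n\sqrt\theta$ for all $\sigma$.
Finally, $\sum_{j\in J}|\ip b{\widetilde h_j}|=\ip b{\widetilde H\sigma}$ for a suitable $\sigma$ supported on $J$.
\end{proof}

For any decomposition $w=a+b$,
\begin{equation}
 \ip w{h_j}=\theta\one^\T w+\ip a{\widetilde h_j}+\ip b{\widetilde h_j}.
 \label{eq:split}
\end{equation}
By Lemma~\ref{lem:rows} and Lemma~\ref{lem:small} with $\gamma=1$, there is therefore $C_2\ge1$ such that it is likely that
\begin{equation}
 L(w)\le C_2N(w)\qquad\text{for all }w.
 \label{eq:upper}
\end{equation}

For $S\subseteq[r]$, let $\Gamma(S)$ be the set of columns with a nonzero entry in the rows $S$.
Let $\Gamma_2(S)$ be the set of columns with at least two such entries, and define
\[
 \omega(S)=\sum_{j\in\Gamma_2(S)}\sum_{i\in S}H_{ij}.
\]

\begin{lemma}[Overlaps between rows]
\label{lem:overlap}
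Fix $\delta>0$ and put $\eta(\delta)=\min\{1/2,\delta/(8\kappa)\}$.
It is likely that $\omega(S)\le\delta d|S|$ for all $S$ with $\theta|S|\le\eta(\delta)$.
\end{lemma}

\begin{proof}
Let $|S|=s\ge1$, $x=\theta s\le\eta(\delta)$, and $m(t)=\E e^{t\xi}$.
If $xm(t)\le1$, the contribution of one column to $\omega(S)$ has moment generating function at most
\[
 1+\sum_{k\ge2}\binom sk\{\theta m(t)\}^k\le1+x^2m(t)^2.
\]
Since $nx=ds$,
\begin{equation}
 \Prob\{\omega(S)>\delta ds\}\le\exp[-ds\{t\delta-xm(t)^2\}].
 \label{eq:overlap}
\end{equation}
There are at most $(er/s)^s\le(ed/x)^s$ sets of size $s$.
Put $\alpha=\delta/(8\kappa)$.

If $x\ge e^{-\alpha d}$, take $t=1/\kappa$.
Then $m(t)\le2$ and $t\delta-xm(t)^2\ge4\alpha$, while $\log(ed/x)\le2\alpha d$ for large $d$.
The total failure probability for sets of size $s$ is at most $e^{-2\alpha ds}$.

If $x<e^{-\alpha d}$, take $t=\log(1/x)/(4\sqrt d)$.
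By \eqref{eq:truncated}, $m(t)^2\le1/x$.
Because $\log(1/x)>\alpha d$, for large $d$ we have
\[
 d\{t\delta-xm(t)^2\}\ge\tfrac14\delta\sqrt d\,\log(1/x)-d\ge\log(ed/x)+d.
\]
By \eqref{eq:overlap}, the total failure probability for size $s$ is at most $e^{-ds}$.
Summing over $s$ proves the lemma.
\end{proof}

From now on, put $\eta=\eta(c_0/16)$.
The next lemma is a weighted, one-sided form of the argument of \citet{BerindeEtAl2008}.

\begin{lemma}[Very sparse vectors]
\label{lem:sparse}
It is likely that every $a$ with at most $\eta/\theta$ nonzero entries satisfies
\[
 L^-(a)\ge\frac{c_0\theta}8\bigl(3\|a\|_1-4\,\one^\T a\bigr),\qquad
 L(a)\ge\frac{3c_0\theta}4\|a\|_1.
\]
\end{lemma}

\begin{proof}
Order the support $S$ of $a$ by decreasing $|a_i|$.
For $j\in\Gamma(S)$, let $i(j)$ be the first row in this order with $H_{ij}>0$.
Call the other nonzero entries in the rows $S$ secondary.
The secondary entries in the first $k$ rows $S_k$ have total weight at most $\omega(S_k)\le c_0dk/16$.
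Summation by parts gives
\[
 \sum_{j\in\Gamma(S)}\sum_{i\ne i(j)}|a_i|H_{ij}\le\frac{c_0d}{16}\|a\|_1.
\]
For each $j\in\Gamma(S)$,
\[
 \ip a{h_j}_-\ge\sum_i(a_i)_-H_{ij}-2\sum_{i\ne i(j)}|a_i|H_{ij}.
\]
Sum over $j$, and use Lemma~\ref{lem:rows} together with $\sum_i(a_i)_-=(\|a\|_1-\one^\T a)/2$.
This proves the first bound.
The second follows from $L(a)=L^-(a)+L^-(-a)$.
\end{proof}

\subsubsection{A uniform lower bound}

\begin{lemma}[Norm equivalence]
\label{lem:equivalence}
There is $c_1>0$ such that it is likely that $L(w)\ge c_1N(w)$ for all $w$.
\end{lemma}

\begin{proof}
Work on the events of \eqref{eq:upper} and Lemma~\ref{lem:sparse}, and let $N(w)=1$.
Put
\[
 b=w^{(\eta)},\qquad a=w-b,\qquad \beta(w)=\sqrt\theta\,\|b\|_2+\theta|\one^\T b|.
\]
Then $N(b)\le\beta(w)$ and $2\theta\|a\|_1\ge N(a)\ge1-\beta(w)$.
Hence
\[
 L(w)\ge\tfrac38c_0\{1-\beta(w)\}-C_2\beta(w).
\]
This is at least $c_0/4$ if $\beta(w)\le\beta_0$, for a small constant $\beta_0>0$.
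It remains to treat the deterministic set $\mathcal W=\{w:N(w)=1,\ \beta(w)>\beta_0\}$.

Fix $w\in\mathcal W$.
Lemma~\ref{lem:tails} bounds $\|b\|_\infty$, $\sqrt\theta\,\|b\|_2$, and $\theta|\one^\T b|$ by constants.
By \eqref{eq:moments},
\[
 \E\ip bh^2=\nu\|b\|_2^2+\theta^2(\one^\T b)^2\ge c,\qquad \E\ip bh^4\le C.
\]
The Paley--Zygmund inequality gives $\Prob(|\ip bh|\ge c)\ge c$.
Independently of $\ip bh$, the variable $\ip ah$ vanishes with probability at least $1-\eta\ge1/2$.
A binomial tail bound now yields $c_2\in(0,1)$ with
\begin{equation}
 \Prob\{L(w)\le c_2\}\le e^{-c_2n}\qquad(w\in\mathcal W).
 \label{eq:pointwise}
\end{equation}

Put $\tau=c_2/(10C_2)$.
Choose a constant $\rho\in(0,1)$ so small that, with $k=\lfloor\rho r\rfloor$,
\[
 \binom rk(3/\tau)^{k+1}\le e^{c_2r/2}
\]
for large $r$.
Call $w\in\mathcal W$ compressible if $\|w^{(\rho\theta r)}\|_\theta\le\tau$.
The $k$-sparse vectors in the unit ball of $\|\cdot\|_\theta$ have a $\tau$-net of size at most $\binom rk(3/\tau)^k$.
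Also divide the range $[-1,1]$ of $\theta\one^\T w$ into at most $3/\tau$ intervals of length at most $\tau$.
This partitions the compressible vectors into at most $e^{c_2r/2}$ classes, each of $N$-diameter at most $5\tau$.
Apply \eqref{eq:pointwise} to one member of each class, and then use \eqref{eq:upper}.
It is likely that $L(w)\ge c_2/2$ for all compressible $w$.

For any other $w\in\mathcal W$, the vector $u=w^{(\rho\theta r)}$ satisfies $\sqrt\theta\,\|u\|_2>\tau$.
Let $t\in(0,1)$ be a constant to be chosen, and suppose first that $\rho\theta r\ge t^{-2}$.
Then $\|u\|_\infty\le t$ by Lemma~\ref{lem:tails}.
Condition on the coordinates of $h$ outside the support of $u$.
The Berry--Esseen theorem and \eqref{eq:moments} give
\[
 \Prob(|\ip wh|\le t)\le C\,\frac{t+\|u\|_\infty}{\sqrt\theta\,\|u\|_2}\le C't,
\]
where $C'$ does not depend on $t$.
If $L(w)\le t/4$, then $|\ip w{h_j}|\le t$ for at least $3n/4$ columns.
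For $C't\le1$, this has probability at most $2^n(C't)^{3n/4}$.
The incompressible vectors contain a $t/(8C_2)$-net in the norm $N$ of size at most $(24C_2/t)^r\le(24C_2/t)^{n/2}$.
The union bound is $(Ct^{1/4})^n$, and we fix $t$ so that it is at most $e^{-n}$.
By \eqref{eq:upper}, it is then likely that $L(w)\ge t/8$ for all incompressible $w$.

If instead $\rho\theta r<t^{-2}$, then $n/r\ge\rho t^2d\to\infty$.
In this case \eqref{eq:pointwise} applies simultaneously to a $\tau$-net of all of $\mathcal W$, which has at most $(3/\tau)^r$ points.
Again \eqref{eq:upper} gives $L(w)\ge c_2/2$ on $\mathcal W$.
\end{proof}

\subsubsection{Gaussian rotation invariance and positive weights}

\begin{lemma}[Approximate balancing]
\label{lem:balance}
There is $c_3\in(0,1)$ such that, for every fixed $\zeta>0$, it is likely that some $\lambda\in[c_3,1]^n$ satisfies $\|\widetilde H\lambda\|_2\le\zeta n\sqrt\theta$.
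\end{lemma}

\begin{proof}
Put $\Lambda=[c_3,1]^n$ and $A=\widetilde H/\sqrt{n\nu}$, and define $V(A)=\min_{\lambda\in\Lambda}\|A\lambda\|_2^2$.
By \eqref{eq:moments} and the Markov inequality, it suffices to show that
\begin{equation}
 \E V(A)=o(n),\qquad \E|V(A)-\E V(A)|^4\le Cr^2.
 \label{eq:balance}
\end{equation}

\emph{The Gaussian case.}
Let $G$ be an $r\times n$ matrix with independent $N(0,1/n)$ entries.
The statistical dimension of a closed convex cone $K\subseteq\R^n$ is $\Delta(K)=\E\|\Pi_Kg\|_2^2$, where $g$ is standard Gaussian and $\Pi_K$ is the Euclidean projection onto $K$.
For a subspace, it equals the dimension.
Theorem~I of \citet{AmelunxenEtAl2014} states that, for a Haar orthogonal matrix $Q$ and $\alpha\in(0,1)$,
\[
 \Delta(K)+\Delta(K')\ge n+\sqrt{8n\log(4/\alpha)}
 \quad\Longrightarrow\quad \Prob(K\cap QK'\ne\{0\})\ge1-\alpha.
\]
Take $K=\R_+\Lambda$, and let $\phi$ be the projection of $\R$ onto the interval $[\sqrt{c_3},1/\sqrt{c_3}]$.
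The vector $(\phi(g_j))_j$ lies in $K$.
Projecting $g$ onto its ray and using the law of large numbers and the Fatou lemma gives
\[
 \liminf_{n\to\infty}\frac{\Delta(K)}n\ge\frac{\{\E[g_1\phi(g_1)]\}^2}{\E[\phi(g_1)^2]}.
\]
The right-hand side tends to $1/2$ as $c_3\downarrow0$.
Since $r\le n/\{2(1+\varepsilon)\}$, we can fix $c_3$ so that $\Delta(K)\ge r+cn$ for large $n$.
By rotation invariance, the kernel of $G$ is a uniformly distributed subspace of dimension $n-r$.
With probability tending to one, it therefore contains a point $\lambda^*\in\Lambda$.

Let $\mu$ be the uniform probability measure on $\Lambda$.
For fixed $\beta\ge1$ and an $r\times n$ matrix $M$, put
\[
 \Phi(M)=-\log\int e^{-\beta\|M\lambda\|_2^2}\,d\mu(\lambda).
\]
Then $\beta V(M)\le\Phi(M)\le\beta n\|M\|_{\mathrm{op}}^2$.
When $\lambda^*$ exists, restrict the integral to $(1-\beta^{-1/2})\lambda^*+\beta^{-1/2}\Lambda$.
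This set has measure $\beta^{-n/2}$, and on it $\beta\|G\lambda\|_2^2\le n\|G\|_{\mathrm{op}}^2$.
Because $\E\|G\|_{\mathrm{op}}^4\le C$, we obtain
\begin{equation}
 \E\Phi(G)\le n(C+\log\beta)+\beta\,o(n).
 \label{eq:gaussian}
\end{equation}

\emph{Replacement of the entries.}
The entries of both $A$ and $G$ have mean zero and variance $1/n$.
By \eqref{eq:moments} and $d\le n$, an entry $x$ of either matrix satisfies
\begin{equation}
 \E|x|^k\le C(k)\,n^{-1}d^{1-k/2}\qquad(k\ge2).
 \label{eq:entry}
\end{equation}
Replace the entries of $A$ by those of $G$ one at a time.
Consider the step at position $(i,j)$, and regard $\Phi(M)$ as a function of $x=M_{ij}$.
Write $y=(M\lambda)_i=y_0+x\lambda_j$.
Let $\langle\cdot\rangle$ denote averaging over $\lambda$ with weight proportional to $e^{-\beta\|M\lambda\|_2^2}d\mu$.
Let $\langle\cdot\rangle_0$ denote the same average with row $i$ omitted from the exponent.

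The first three derivatives of the exponent in $x$ are $-2\beta y\lambda_j$, $-2\beta\lambda_j^2$, and zero.
Hence $|\partial_x^3\Phi|\le C\beta^3(1+\langle|y|^3\rangle)$.
Since $|y|^3$ is increasing in $|y|$ and $e^{-\beta y^2}$ is decreasing in $|y|$,
\[
 \langle|y|^3\rangle
 =\frac{\langle|y|^3e^{-\beta y^2}\rangle_0}{\langle e^{-\beta y^2}\rangle_0}
 \le\langle|y|^3\rangle_0\le4\langle|y_0|^3\rangle_0+4|x|^3.
\]
The measure defining $\langle\cdot\rangle_0$ is independent of row $i$.
For each fixed $\lambda\in\Lambda$, \eqref{eq:entry} gives $\E y_0^4\le C$.
Thus $\langle|y_0|^3\rangle_0$ has bounded expectation, and it is independent of $x$.
Expand to second order at $x=0$.
The first two moments match, so this replacement changes $\E\Phi$ by at most $C\beta^3/(n\sqrt d)$.
Summing over the $rn$ positions and using \eqref{eq:gaussian} gives
\[
 \frac{\E V(A)}n\le\frac{C+\log\beta}\beta+o(1)+\frac{C\beta^2}{\sqrt d}.
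\]
Let $r\to\infty$ and then $\beta\to\infty$.
This proves the first part of \eqref{eq:balance}.

\emph{Concentration.}
Let $V_i$ be the minimum defining $V(A)$ with row $i$ omitted.
Choose a minimizer $\lambda^{[i]}$ measurably as a function of the other rows.
Then
\[
 0\le V(A)-V_i\le(A\lambda^{[i]})_i^2.
\]
By \eqref{eq:entry} and the Rosenthal inequality, the right-hand side has bounded fourth moment.
Reveal the rows in order.
Since $V_i$ does not depend on row $i$, the $i$th martingale difference of $V(A)$ equals that of $V(A)-V_i$, and so has bounded fourth moment.
The Burkholder inequality proves the second part of \eqref{eq:balance}.
\end{proof}

\subsubsection{Control of the negative part}
Lemma~\ref{lem:balance} is useful only for vectors whose Euclidean norm is controlled, while Lemma~\ref{lem:sparse} applies only to very sparse vectors.
We split an arbitrary vector into one part of each kind and a small remainder, so that the two parts act on almost disjoint sets of columns.

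\begin{lemma}[One-sided inequality]
\label{lem:onesided}
There is $C_*\ge1$ such that it is likely that
\[
 N(w)\le C_*\{L^-(w)+\theta(\one^\T w)_+\}\qquad\text{for all }w\in\R^r.
\]
\end{lemma}

\begin{proof}
Let $M\ge2$ be a fixed integer, to be chosen at the end.
The constants $C$ in this proof do not depend on $M$.
Define $x_M=\eta$ and $x_\ell=x_{\ell+1}^2/M^4$ for $\ell=M-1,\ldots,0$.
Work on the events of \eqref{eq:upper} and Lemmas~\ref{lem:rows}, \ref{lem:sparse}, and~\ref{lem:equivalence}.
Intersect them with the events of Lemma~\ref{lem:small} for $\gamma=5x_0,\ldots,5x_{M-1}$, and of Lemma~\ref{lem:balance} for $\zeta=\sqrt{x_0}/M$.

Let $N(w)=1$, and put
\[
 E=L^-(w)+\theta(\one^\T w)_++1/M.
\]
The $M$ vectors $w^{(x_\ell)}-w^{(x_{\ell+1})}$ have disjoint supports.
By Lemma~\ref{lem:tails}, their $\ell_1$ norms sum to at most $1/\theta$.
Choose $\ell$ for which this norm is at most $1/(M\theta)$, and write
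\[
 w=a+v+u,\qquad a=w-w^{(x_\ell)},\qquad u=w^{(x_{\ell+1})}.
\]
Then
\[
 N(v)\le2/M,\qquad \sqrt\theta\,\|u\|_2\le x_{\ell+1}^{-1/2},\qquad \theta|\one^\T u|\le2.
\]
Let $J=\Gamma(\mathrm{supp}\,a)$.
Lemma~\ref{lem:rows} gives $|J|\le5dx_\ell/\theta=5x_\ell n$.
By Lemma~\ref{lem:small},
\[
 L_J(u)\le10x_\ell+C_1(5x_\ell)^{1/4}x_{\ell+1}^{-1/2}\le C/M.
\]
For $j\notin J$, we have $\ip a{h_j}=0$ and $\ip u{h_j}=\ip{w-v}{h_j}$.
Consequently,
\begin{equation}
 \max\{L^-(a),L^-(u)\}\le L^-(w)+L(v)+L_J(u)\le CE.
 \label{eq:parts}
\end{equation}

Lemma~\ref{lem:sparse} and \eqref{eq:parts} give
\begin{equation}
 \theta\|a\|_1\le\tfrac43\theta\,\one^\T a+CE.
 \label{eq:head}
\end{equation}
In particular, $\theta\one^\T a\ge-CE$.
It follows that $\theta\one^\T u=\theta\one^\T(w-a-v)\le CE$.

Take $\lambda$ from Lemma~\ref{lem:balance}.
Since $\lambda_jt\ge c_3|t|-2t_-$ for every real $t$,
\[
 c_3L(u)-2L^-(u)\le\frac1n\ip u{H\lambda}
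 \le\theta(\one^\T u)_++\zeta\sqrt\theta\,\|u\|_2\le CE.
\]
By Lemma~\ref{lem:equivalence} and \eqref{eq:parts}, $N(u)\le CE$.
Hence $\theta\one^\T a=\theta\one^\T(w-u-v)\le CE$, and \eqref{eq:head} yields $N(a)\le CE$.
Altogether,
\[
 1\le N(a)+N(v)+N(u)\le CE.
\]
Choose $M\ge2C$.
Then $L^-(w)+\theta(\one^\T w)_+\ge1/(2C)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:center}]
On the event of Lemma~\ref{lem:onesided}, every nonzero $w\in\cone^*(H)$ has $\one^\T w>0$ and $\|w\|_\theta\le C_*\theta\one^\T w$.
If $\|z\|_\infty\le1/C_*$ and $\|z\|_2\le1/(C_*\sqrt\theta)$, then
\[
 |\ip wz|\le\|w\|_\theta/(C_*\theta)\le\one^\T w.
\]
Thus $\ip w{\one+z}\ge0$ for all $w\in\cone^*(H)$, and $\one+z\in\cone(H)$.
Truncation did not increase the density, so the conclusion also holds for the original matrix.
\end{proof}

\subsubsection{Low densities}
\label{sec:low}

\begin{lemma}[Reaching the boundary of the orthant]
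\label{lem:boundary}
For every $q\ge1$ there is $\theta_0>0$ such that, if $\theta\le\theta_0$, the following is likely.
Whenever $w\in\cone^*(H)$, $x\ge0$, and $\|x-\one\|_2\le q$, we have $\ip wx\ge0$, with equality only if $w\ge0$.
\end{lemma}

\begin{proof}
Define the constants
\[
 \delta=\frac1{8C_*},\quad t=\Bigl\lceil\frac{q^2}{\delta^2}\Bigr\rceil,\quad
 \delta_1=\min\Bigl\{\frac1{2C_*},\frac{c_0}{16C_*t(1+q)}\Bigr\},\quad
 \delta_2=\frac{\min\{\delta_1,c_0\}}{2(t+1)}.
\]
Choose $\theta_0$ so small that, with $\gamma=5t\theta_0$,
\[
 q\sqrt{\theta_0}\le\delta,\qquad (t+1)\theta_0\le\eta(\delta_2),\qquad
 \gamma+C_1\gamma^{1/4}\le\delta_1/2.
\]
Work on the events of Lemmas~\ref{lem:rows} and~\ref{lem:onesided}, of Lemma~\ref{lem:small} for this $\gamma$, and of Lemma~\ref{lem:overlap} for $\delta_2$.
None of these events depends on $w$ or $x$.

Put $S=\{i:|x_i-1|>\delta\}$, $J=\Gamma(S)$, and $u=w-w_S$.
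Then $|S|\le t$ and $|J|\le\gamma n$.
For $i\notin S$,
\[
 \sum_{j\in J}|\widetilde H_{ij}|\le\omega(S\cup\{i\})+\theta|J|\le(\delta_1/2+\gamma)d.
\]
Take a minimizing decomposition $u=a+b$ with $a_S=b_S=0$.
By \eqref{eq:split},
\begin{equation}
 L_J(u)\le\gamma\theta|\one^\T u|+(\delta_1/2+\gamma)\theta\|a\|_1+C_1\gamma^{1/4}\sqrt\theta\,\|b\|_2
 \le\delta_1N(u).
 \label{eq:leak}
\end{equation}
For $j\notin J$, $\ip u{h_j}=\ip w{h_j}\ge0$.
Hence $L^-(u)\le\delta_1N(u)$, and Lemma~\ref{lem:onesided} gives $N(u)\le2C_*\theta(\one^\T u)_+$.
Put $s=\one^\T u$.
If $s\le0$, this bound forces $u=0$.
In all cases, therefore,
\begin{equation}
 s\ge0,\qquad N(u)\le2C_*\theta s.
 \label{eq:rest}
\end{equation}
Moreover,
\[
 |\ip u{x-\one}|\le\delta\|a\|_1+q\|b\|_2\le\frac\delta\theta\|u\|_\theta\le\frac s4,
\]
so $\ip ux\ge3s/4$.

For $i\in S$, let $J_i$ be the set of columns whose only nonzero entry in the rows $S$ lies in row $i$.
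Then $\sum_{j\in J_i}H_{ij}\ge c_0d-\omega(S)\ge c_0d/2$.
Summing the inequalities $\ip w{h_j}\ge0$ over $J_i$ gives $w_i\sum_{j\in J_i}H_{ij}\ge-nL_J(u)$.
By \eqref{eq:leak} and \eqref{eq:rest},
\begin{equation}
 w_i\ge-\frac{4C_*\delta_1}{c_0}\,s\ge-\frac s{4t(1+q)}\qquad(i\in S).
 \label{eq:private}
\end{equation}
Since $0\le x_i\le1+q$, we obtain $\ip{w_S}x\ge-s/4$.
Thus $\ip wx\ge s/2\ge0$.
If $\ip wx=0$, then $s=0$, so $u=0$ by \eqref{eq:rest} and $w_S\ge0$ by \eqref{eq:private}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expanded}]
The hypothesis implies \eqref{eq:size}, and a likely event has probability $1-O(r^{-c})$.
Work on the event of Lemma~\ref{lem:boundary}.
For nonzero $y\in\mathcal C(q)$, put $x=(\one^\T y)y/\|y\|_2^2$.
Then $x\ge0$ and
\[
 \|x-\one\|_2^2=r-(\one^\T y)^2/\|y\|_2^2\le q^2.
\]
By Lemma~\ref{lem:boundary} and the Farkas lemma, $x$ lies in $\cone(H)$, and hence so does $y$.

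Now let $w$ satisfy the hypotheses of \eqref{eq:ssc}, and take $x=\one-w$.
Then $x\ge0$, $\|x-\one\|_2=1$, and $\ip wx=\one^\T w-1\le0$.
Lemma~\ref{lem:boundary} gives $\one^\T w=1$ and $w\ge0$.
Thus $\|w\|_1=\|w\|_2=1$, and $w$ is a coordinate vector.
\end{proof}

\subsubsection{Densities bounded away from zero and completion of the proofs}
We return to the original law of $\xi$, without truncation.

\begin{lemma}[Directions away from the coordinate vectors]
\label{lem:depth}
For all $\theta_0,\alpha\in(0,1)$ there is $c_4>0$ with the following property.
For every $r$ and $\theta\ge\theta_0$, every unit vector $w$ with $\one^\T w\le1$ and $\max_iw_i\le\alpha$ satisfies $\Prob(\ip wh<0)\ge c_4$.
\end{lemma}

\begin{proof}
Suppose that these probabilities tend to zero along a sequence of dimensions, densities, and vectors.
Order the entries of each vector by decreasing absolute value, and append zeros.
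Along a subsequence, the densities converge to some $\theta_\infty\in[\theta_0,1]$, and the $i$th entries converge to some $a_i\le\alpha$ for every $i$.
Put $\sigma^2=1-\sum_ia_i^2\ge0$.

Let $Y_1,Y_2,\ldots$ be independent, each with the law of an entry in \eqref{eq:model} at density $\theta_\infty$.
Their variance $\nu_\infty$ is positive.
Split $\ip w{h-\theta\one}$ after its first $m$ terms, where $m\to\infty$ sufficiently slowly.
The first part converges in law to $\sum_ia_i(Y_i-\theta_\infty)$.
The coefficients in the second part are at most $m^{-1/2}$ in absolute value, and their squares sum to $\sigma^2+o(1)$.
By the Lyapunov central limit theorem, $\theta+\ip w{h-\theta\one}$ therefore converges in law to
\[
 U=\theta_\infty+\sum_ia_i(Y_i-\theta_\infty)+\sigma\sqrt{\nu_\infty}\,g,
\]
where $g$ is an independent standard Gaussian variable.
Since $\ip wh\le\theta+\ip w{h-\theta\one}$, the portmanteau theorem gives $\Prob(U<0)=0$.

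If $\sigma>0$ or some $a_i$ is negative, then $U$ is unbounded below, which is a contradiction.
Otherwise, $\sum_ia_i\ge\alpha^{-1}\sum_ia_i^2>1$.
Choose $k$ with $\sum_{i\le k}a_i>1$.
Zero belongs to the support of $Y_i$, so $\theta_\infty+\sum_{i\le k}a_i(Y_i-\theta_\infty)<0$ with positive probability.
The rest of the series is independent and centered, so it is nonpositive with positive probability.
Again $\Prob(U<0)>0$, a contradiction.
\end{proof}

\begin{lemma}[Densities bounded away from zero]
\label{lem:dense}
For all $\varepsilon,\theta_0\in(0,1)$ there is $C_0$ such that, if
\[
 \theta\ge\theta_0,\qquad n(1-\theta)\ge2(1+\varepsilon)r,\qquad n\ge C_0r,
\]
then $H$ satisfies the SSC with probability $1-O(r^{-1})$.
\end{lemma}

\begin{proof}
Fix $i\in[r]$ and put $m=\lceil(2+\varepsilon)r\rceil$.
Row $i$ has at least $m$ zeros with probability $1-O(e^{-cr})$.
Condition on that row, keep the first $m$ columns in which it vanishes, and delete the row.
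The resulting $(r-1)\times m$ matrix follows \eqref{eq:model}.
For large $r$, Theorem~\ref{thm:center} applies to it with $\varepsilon/2$ in place of $\varepsilon$, and with failure probability $O(r^{-2})$.
Its cone then contains the Euclidean ball about $\one$ of some constant radius $c_5\in(0,1)$.

Let $w_{-i}$ denote $w$ without its $i$th entry.
By a union bound over $i$, with probability $1-O(r^{-1})$,
\[
 c_5\|w_{-i}\|_2\le\one^\T w_{-i}\qquad\text{for all }i\in[r]\text{ and }w\in\cone^*(H).
\]
Let $w$ satisfy the hypotheses of \eqref{eq:ssc}.
If $w_i\ge0$, then
\[
 c_5\|w_{-i}\|_2\le1-w_i\le1-w_i^2=\|w_{-i}\|_2^2.
\]
Hence either $w=e_i$ or $\|w_{-i}\|_2\ge c_5$.
Any counterexample to \eqref{eq:ssc} must therefore have $\max_iw_i\le\alpha$, where $\alpha=\sqrt{1-c_5^2}$.

For such a vector, Lemma~\ref{lem:depth} shows that the halfspace $\{y:\ip wy<0\}$ has probability at least $c_4$ under the law of $h$.
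Yet this halfspace contains no column of $H$.
The class of these halfspaces has VC dimension at most $r$.
The largest difference between their empirical and true probabilities thus has expectation at most $C\sqrt{r/n}$ \citep[Theorem~8.3.23]{Vershynin2018}.
Choose $C_0$ so that this bound is at most $c_4/2$.
By the bounded differences inequality, the largest difference is less than $c_4$ with probability at least $1-e^{-cn}$.
On this event there is no counterexample.
\end{proof}

\begin{proof}[Proofs of Theorems~\ref{thm:order} and~\ref{thm:sharp}]
Given $\varepsilon$, take $\theta_0$ from Theorem~\ref{thm:expanded} with $q=1$, and then take $C_0$ from Lemma~\ref{lem:dense}.
Together these results give the SSC with probability $1-O(r^{-c})$ whenever $n\ge(1+\varepsilon)\ncrit$ and either $\theta\le\theta_0$ or $n\ge C_0r$.

If $1-\theta\le2/C_0$, then $\ncrit\ge C_0r$.
Theorem~\ref{thm:sharp} therefore holds with $\theta_*=\min\{\theta_0,2/C_0\}$.
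For Theorem~\ref{thm:order}, take $\varepsilon=1/2$ and $C=\max\{3/2,C_0/2\}$, and use $\ncrit\ge2r$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:minvol}]
By Proposition~\ref{prop:chain}, the three events are nested.
Theorems~\ref{thm:order} and~\ref{thm:sharp} bound the probability of the smallest from below.
Theorem~\ref{thm:lower} bounds the probability of the largest from above.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Amelunxen et al.(2014)]{AmelunxenEtAl2014}
\textsc{Amelunxen, D., Lotz, M., McCoy, M. B. and Tropp, J. A.} (2014).
Living on the edge: phase transitions in convex programs with random data.
\textit{Inf. Inference} \textbf{3}, 224--294.

\bibitem[Barbarino et al.(2025)]{BarbarinoEtAl2025}
\textsc{Barbarino, G., Gillis, N. and Saha, S.} (2025).
Robustness of minimum-volume nonnegative matrix factorization under an expanded sufficiently scattered condition.
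arXiv:2511.04291.

\bibitem[Berinde et al.(2008)]{BerindeEtAl2008}
\textsc{Berinde, R., Gilbert, A. C., Indyk, P., Karloff, H. and Strauss, M. J.} (2008).
Combining geometry and combinatorics: a unified approach to sparse signal recovery.
In \textit{Proc. 46th Allerton Conf. Commun. Control Comput.}, 798--805.

\bibitem[Chatterjee(2006)]{Chatterjee2006}
\textsc{Chatterjee, S.} (2006).
A generalization of the Lindeberg principle.
\textit{Ann. Probab.} \textbf{34}, 2061--2076.

\bibitem[Donoho and Stodden(2003)]{DonohoStodden2003}
\textsc{Donoho, D. and Stodden, V.} (2003).
When does non-negative matrix factorization give a correct decomposition into parts?
In \textit{Adv. Neural Inf. Process. Syst.} \textbf{16}.

\bibitem[Fu et al.(2015)]{FuEtAl2015}
\textsc{Fu, X., Ma, W.-K., Huang, K. and Sidiropoulos, N. D.} (2015).
Blind separation of quasi-stationary sources: exploiting convex geometry in covariance domain.
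\textit{IEEE Trans. Signal Process.} \textbf{63}, 2306--2320.

\bibitem[Fu et al.(2018)]{FuEtAl2018}
\textsc{Fu, X., Huang, K. and Sidiropoulos, N. D.} (2018).
On identifiability of nonnegative matrix factorization.
\textit{IEEE Signal Process. Lett.} \textbf{25}, 328--332.

\bibitem[Fu et al.(2019)]{FuEtAl2019}
\textsc{Fu, X., Huang, K., Sidiropoulos, N. D. and Ma, W.-K.} (2019).
Nonnegative matrix factorization for signal and data analytics: identifiability, algorithms, and applications.
\textit{IEEE Signal Process. Mag.} \textbf{36}, no.~2, 59--80.

\bibitem[Gillis(2020)]{Gillis2020}
\textsc{Gillis, N.} (2020).
\textit{Nonnegative Matrix Factorization}. SIAM.

\bibitem[Gillis and Luce(2024)]{GillisLuce2024}
\textsc{Gillis, N. and Luce, R.} (2024).
Checking the sufficiently scattered condition using a global non-convex optimization software.
arXiv:2402.06019.

\bibitem[Hayakawa et al.(2023)]{HayakawaEtAl2023}
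\textsc{Hayakawa, S., Lyons, T. and Oberhauser, H.} (2023).
Estimating the probability that a given vector is in the convex hull of a random sample.
\textit{Probab. Theory Related Fields} \textbf{185}, 705--746.

\bibitem[Hu and Huang(2023)]{HuHuang2023}
\textsc{Hu, J. and Huang, K.} (2023).
Global identifiability of $\ell_1$-based dictionary learning via matrix volume optimization.
In \textit{Adv. Neural Inf. Process. Syst.} \textbf{36}.

\bibitem[Huang et al.(2014)]{HuangEtAl2014}
\textsc{Huang, K., Sidiropoulos, N. D. and Swami, A.} (2014).
Non-negative matrix factorization revisited: uniqueness and algorithm for symmetric decomposition.
\textit{IEEE Trans. Signal Process.} \textbf{62}, 211--224.

\bibitem[Ibrahim et al.(2019)]{IbrahimEtAl2019}
\textsc{Ibrahim, S., Fu, X., Kargas, N. and Huang, K.} (2019).
Crowdsourcing via pairwise co-occurrences: identifiability and algorithms.
In \textit{Adv. Neural Inf. Process. Syst.} \textbf{32}.

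\bibitem[Korada and Montanari(2011)]{KoradaMontanari2011}
\textsc{Korada, S. B. and Montanari, A.} (2011).
Applications of the Lindeberg principle in communications and statistical learning.
\textit{IEEE Trans. Inform. Theory} \textbf{57}, 2440--2450.

\bibitem[Litvak et al.(2005)]{LitvakEtAl2005}
\textsc{Litvak, A. E., Pajor, A., Rudelson, M. and Tomczak-Jaegermann, N.} (2005).
Smallest singular value of random matrices and geometry of random polytopes.
\textit{Adv. Math.} \textbf{195}, 491--523.

\bibitem[Oymak and Tropp(2018)]{OymakTropp2018}
\textsc{Oymak, S. and Tropp, J. A.} (2018).
Universality laws for randomized dimension reduction, with applications.
\textit{Inf. Inference} \textbf{7}, 337--446.

\bibitem[Rudelson and Vershynin(2008)]{RudelsonVershynin2008}
\textsc{Rudelson, M. and Vershynin, R.} (2008).
The Littlewood--Offord problem and invertibility of random matrices.
\textit{Adv. Math.} \textbf{218}, 600--633.

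\bibitem[Tikhomirov(2023)]{Tikhomirov2023}
\textsc{Tikhomirov, K.} (2023).
On the probability that the convex hull of random points contains the origin.
arXiv:2304.13133.

\bibitem[Vershynin(2018)]{Vershynin2018}
\textsc{Vershynin, R.} (2018).
\textit{High-Dimensional Probability}. Cambridge University Press.

\bibitem[Wagner and Welzl(2001)]{WagnerWelzl2001}
\textsc{Wagner, U. and Welzl, E.} (2001).
A continuous analogue of the upper bound theorem.
\textit{Discrete Comput. Geom.} \textbf{26}, 205--219.

\bibitem[Wendel(1962)]{Wendel1962}
\textsc{Wendel, J. G.} (1962).
A problem in geometric probability.
\textit{Math. Scand.} \textbf{11}, 109--111.

\end{thebibliography}
\end{document}
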